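\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarkk}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\im}{im}
\newcommand{\kk}{k}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
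\newcommand{\calC}{\mathcal C}
\newcommand{\calT}{\mathcal T}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title{Brick-tameness and strict wildness are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic zero, we prove that no algorithm decides whether a finite-dimensional algebra is strictly wild, or whether its bricks lie in one-parameter families. To each integer polynomial $P$ we attach an algebra which is strictly wild if $P$ has a zero in nonnegative integers, and brick-tame otherwise. Its stable modules and its $\tau$-tilting fan are those of a gentle algebra that depends only on the number of variables. It follows that neither property is constructible in the variety of algebras. We also address a question of Mousavand and Paquette, by showing that a minimal brick-infinite $g$-tame algebra with almost all bricks faithful need not have the $\tau$-convergence property.
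\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Throughout, $\kk$ is an algebraically closed field of characteristic zero, and $\N=\{0,1,2,\dots\}$. Apart from $\kk[T^{\pm1}]$ and $\kk\langle x,y\rangle$, algebras are finite-dimensional and are given by a quiver with admissible relations. Paths are composed from right to left, and modules are finite-dimensional left modules. For $\mu\in\kk^\times$, we write $\kk_\mu$ for the one-dimensional $\kk[T^{\pm1}]$-module on which $T$ acts by $\mu$.

\medskip

A \emph{brick} over an algebra $A$ is a module $M$ with $\End_A(M)=\kk$. We view a weight $\theta\in K_0(\proj A)_{\mathbb R}$ as a linear form on dimension vectors. As in \cite{Ki}, a module $M$ with $\theta(M)=0$ is \emph{$\theta$-semistable} if $\theta(L)\le0$ for all submodules $L$. It is \emph{$\theta$-stable} if it is nonzero and the inequality is strict for $0\ne L\ne M$. The algebra $A$ is \emph{$g$-tame} if its $\tau$-tilting fan is dense in $K_0(\proj A)_{\mathbb R}$.

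\begin{definition}
An algebra $A$ is called
\begin{enumerate}
\item \emph{brick-finite} if it has finitely many bricks up to isomorphism, and \emph{brick-continuous} if it has infinitely many of some fixed dimension;
\item \emph{brick-tame} if, for each $n$, there are finitely many $A$-$\kk[T^{\pm1}]$-bimodules $Z_i$, free of finite rank on the right, such that all but finitely many bricks of dimension $n$ are isomorphic to some $Z_i\otimes\kk_\mu$;
\item \emph{strictly wild} if there is an $A$-$\kk\langle x,y\rangle$-bimodule $Z$, free of finite rank on the right, such that $Z\otimes-$ is fully faithful on finite-dimensional modules.
\end{enumerate}
\end{definition}

The brick-Brauer--Thrall conjectures belong to a program that develops the theory of representation types with bricks in place of indecomposables; see the survey \cite{MP2}. This program has two boundaries to describe.

The first lies between brick-finite and brick-continuous algebras, and the Second brick-Brauer--Thrall conjecture says that every algebra is on one of its two sides. Mousavand and Paquette \cite{MP1} proved this whenever the $\tau$-tilting fan misses a rational ray, by producing a family of stable modules. They thereby reduced the conjecture to $g$-tame algebras. The conjecture would make this boundary decidable for algebras defined over $\Q$. Indeed, brick-finiteness is certified when mutation of support $\tau$-tilting modules terminates \cite{DIJ}, and an infinite family in a given dimension can be detected by elimination theory.

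The second boundary lies between brick-tame algebras \cite{BD,CC} and algebras with larger families of bricks, the extreme case being the strictly wild ones. It is the counterpart of the tame--wild boundary of Drozd \cite{Dr}. It also enters the work on the first boundary: the main proof in \cite{MP3} splits according to whether an algebra is strictly wild. One would like a criterion for it, for example in terms of the fan or of moduli spaces of stable modules. For some classes, such as concealed algebras, the fan is known to detect tameness \cite{BGR}. Our main result shows that there is no effective criterion in general.

\begin{thmA}
From a polynomial $P\in\Z[t_1,\dots,t_m]$ one can compute an algebra $A_P$, given by a quiver and relations with integer coefficients, with the following properties.
\begin{enumerate}
\item If $P$ has a zero in $\N^m$, then $A_P$ is strictly wild.
\item If $P$ has no zero in $\N^m$, then $A_P$ is brick-tame.
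\item In both cases, $A_P$ has a gentle quotient $\Lambda_m$, depending only on $m$, which has the same $\theta$-stable modules as $A_P$ for every weight $\theta$, and the same $\tau$-tilting fan. In particular, $A_P$ is $g$-tame.
\end{enumerate}
\end{thmA}

A strictly wild algebra is never brick-tame (Lemma~\ref{lem:exclusive}). Hence the negative solution of Hilbert's tenth problem gives the following.

\begin{corB}
No algorithm decides, for an algebra given by a quiver and relations with integer coefficients, whether it is strictly wild, or whether it is brick-tame. This remains true for $g$-tame algebras with a suitable fixed quiver and fixed dimension.

More precisely, for each recursively enumerable set $S\subseteq\N$, there are $g$-tame algebras $A_c$, computable from $c\in\N$ and all with the same quiver and dimension, such that $A_c$ is strictly wild for $c\in S$ and brick-tame for $c\notin S$.
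\end{corB}

Gabriel \cite{Ga} proved that finite representation type is an open condition, and Han \cite{Ha} studied the same question for tame type. For brick-tameness the answer is negative, in a strong sense.

\begin{corC}
In the variety of algebra structures on $\kk^{324}$, neither the brick-tame algebras nor the strictly wild algebras form a constructible subset. In particular, neither set is open or closed.
\end{corC}

Our last result concerns the first boundary. An algebra is \emph{minimal brick-infinite} if it is not brick-finite but all its proper quotients are. By \cite[Corollary~F]{MP1}, it suffices to prove the Second brick-Brauer--Thrall conjecture for algebras that are minimal brick-infinite and $g$-tame, and have almost all bricks faithful. The authors observe that the conjecture would follow if every such algebra had the \emph{$\tau$-convergence property}: an infinite family of indecomposable $\tau$-rigid modules $X$ for which $\dim\End(X)$ is subquadratic in $\dim X$. They give an example without this property, but it has infinitely many unfaithful bricks. We show that the third condition does not restore the property.

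\begin{thmD}
There is a $15$-dimensional algebra with two simple modules which is minimal brick-infinite and $g$-tame, has only finitely many unfaithful bricks, and does not have the $\tau$-convergence property.
\end{thmD}

\begin{remarkk}
We do not settle the Second brick-Brauer--Thrall conjecture: all the algebras constructed here are brick-continuous. Theorem~A uses characteristic zero in an essential way, and we do not know whether Corollary~B holds in positive characteristic.
\end{remarkk}

We close this section with the idea behind Theorem~A. The algebra $\Lambda_m$ has a one-parameter family of bricks for each $t\in\N^m$. We add loops indexed by a vector space $V$ on which the arrows act. Going around a band then gives an operator on $V$, and only a two-dimensional part of $V$ can act on a brick. We arrange that the operator is a Jordan block on this part unless the band comes from a zero of $P$, in which case it can be a scalar. A Jordan block creates no new parameter, for the same reason that the Weyl algebra has no finite-dimensional modules. A scalar creates a Kronecker family, and three further loops turn that family into a strictly wild subcategory.

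\section{Preparatory constructions and observations}

\subsection*{The gentle algebra}
Fix $m\ge1$. Let $\Lambda=\Lambda_m$ have vertices $j,j',j''$ for $j\in\Z/m$, and for each $j$ the arrows and relations
\[
\vcenter{\xymatrix@R=1.6pc{
& j''\ar@<-.5ex>[d]_{\alpha_j}\ar@<.5ex>[d]^{\beta_j} & \\
j-1 & j'\ar[l]_{\gamma_j}\ar[r]^{\delta_j} & j
}}
\qquad\qquad \gamma_j\beta_j=0=\delta_j\alpha_j .
\]
This is a gentle algebra of dimension $9m$. Algebras of this shape arise from cycles of projective lines \cite{BuD}, but we will not use that connection.

We read strings from left to right, and call $\gamma_j^{-1},\alpha_j^{-1},\beta_j,\delta_j$ the \emph{forward} letters. By the relations, the neighbors of a forward letter in a string are forward letters. More precisely:
\begin{itemize}
\item $\delta_{j-1}$ can only be followed by $\gamma_j^{-1}$;
\item $\alpha_j^{-1}$ can only be followed by $\beta_j$;
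\item $\gamma_j^{-1}$ and $\beta_j$ can only be followed by $\alpha_j^{-1}$ or $\delta_j$.
\end{itemize}
Put $\zeta_j=\alpha_j^{-1}\beta_j$. For $t\in\N^m$, define the \emph{round}
\[
R(t)=\gamma_1^{-1}\zeta_1^{t_1}\delta_1\;\gamma_2^{-1}\zeta_2^{t_2}\delta_2\cdots\gamma_m^{-1}\zeta_m^{t_m}\delta_m .
\]
Up to rotation and inversion, every band is either some $\zeta_j$ or a product $R(t^{(1)})\cdots R(t^{(r)})$ of $r\ge1$ rounds. We fix one representative of this form for each band, and one representative for each string up to inversion. Each $R(t)$ is a band, since it contains $\delta_m$ only once.

For a string $w$ and a vector space $W$, let $M(w,W)$ be the string module tensored with $W$. For a band $w$ and a $\kk[T^{\pm1}]$-module $W$, let $M(w,W)$ be the band module. It has a copy of $W$ at each position of $w$, and transport once around $w$ from the initial position is $T$.

An occurrence of a finite string in $w$ is a \emph{factor occurrence} if the neighboring arrows point away from it, and an \emph{image occurrence} if they point towards it. Here a band is replaced by its two-sided infinite periodic word, and occurrences are counted up to shifts by the period. Let $\kappa(w,w')$ be the number of ways to match a factor occurrence in $w$ with an image occurrence of the same string in $w'$, allowing inversion. We use the following classical results.

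\begin{proposition}[\cite{BR,CB,Kr}]\label{prop:hom}
Every $\Lambda$-module is a direct sum of modules $M(w,W)$. The numbers $\kappa(w,w')$ are finite, and
\[
\dim\Hom_\Lambda\bigl(M(w,W),M(w',W')\bigr)=\kappa(w,w')\dim W\dim W'+\epsilon ,
\]
where $\epsilon=\dim\Hom_{\kk[T^{\pm1}]}(W,W')$ if $w=w'$ is a band, and $\epsilon=0$ otherwise. In particular, if $w$ is a band with $\kappa(w,w)=0$, then the functor $M(w,-)$ is fully faithful.
\end{proposition}

We say that $w$ \emph{occurs in} a $\Lambda$-module if the module has a nonzero summand $M(w,W)$.

\begin{lemma}\label{lem:round}
For every $t\in\N^m$, we have $\kappa(R(t),R(t))=0$.
\end{lemma}

\begin{proof}
Suppose that a string $\sigma$, possibly trivial, has a factor occurrence and an image occurrence. Both are read forwards. The factor occurrence is entered by an inverse letter and left by a direct letter, and the image occurrence is entered by a direct letter and left by an inverse letter.

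Only the vertices $j'$ can be entered, or left, by two different forward letters. So for some $j$ and $l$, the two occurrences appear as $\gamma_j^{-1}\sigma\delta_l$ and $\beta_j\sigma\alpha_l^{-1}$. If $\sigma$ contains a letter $\delta_i$, then they differ by a shift by periods, because $\delta_i$ occurs once in $R(t)$. This is impossible, as they are entered by different letters. Otherwise $\sigma=\zeta_j^n$ and $l=j$. The first occurrence then gives $n=t_j$, and the second gives $n\le t_j-2$.
\end{proof}

\subsection*{Encoding the polynomial}
Fix $P\in\Z[t_1,\dots,t_m]$ and an integer $d\ge\max(1,\deg P)$. The polynomial
\[
f(z_0,\dots,z_m)=\bigl(z_0^{\,d}\,P(z_1/z_0,\dots,z_m/z_0)\bigr)^2
\]
is homogeneous, takes nonnegative values on $\mathbb R^{m+1}$, and satisfies $f(1,t)=P(t)^2$.

Let $U$ be the space of polynomials in $z_0,\dots,z_m$ of degree at most $2d$. For $h\in\Z^{m+1}$, define $S_h\in\GL(U)$ by $(S_hp)(z)=p(z+h)$. Let $\varepsilon_0,\dots,\varepsilon_m$ be the standard basis of $\Z^{m+1}$, and put
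\[
V=\kk e\oplus U\oplus\kk e'.
\]
We define operators $g_0,g_1,\dots,g_m,N$ on $V$ as follows, for $p\in U$ and $1\le j\le m$:
\begin{align*}
g_0e&=2e, & g_0p&=S_{\varepsilon_0}p+2p(\varepsilon_0)e, & g_0e'&=2e'+2f,\\
g_je&=e, & g_jp&=S_{\varepsilon_j}p, & g_je'&=e',\\
Ne&=0, & Np&=0, & Ne'&=e.
\end{align*}
Take the basis of $V$ consisting of $e$, the monomials in order of increasing degree, and $e'$. In this basis, these operators are upper triangular integer matrices. The $g_i$ are invertible, $N$ commutes with all of them, and $N^2=0$.

Set $\rho(\beta_j)=g_j$ for $1\le j\le m$ and $\rho(\delta_m)=g_0$, and set $\rho(a)=1$ for every other arrow $a$. For a walk $w=\ell_1\cdots\ell_n$, put $\rho(w)=\rho(\ell_n)\cdots\rho(\ell_1)$, where $\rho(a^{-1})=\rho(a)^{-1}$. Note that $\rho(\zeta_j)=g_j$ is unipotent.

\begin{lemma}\label{lem:monodromy}
Let $w=R(t^{(1)})\cdots R(t^{(r)})$. The eigenvalues of $\rho(w)$ are $1$ and $2^r$. The generalized eigenspace $V_w$ for $2^r$ has a basis $e,v_w$ with $Nv_w=e$, and
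\[
\rho(w)|_{V_w}=2^r\bigl(1+\eta(w)N\bigr)\qquad\text{for some }\eta(w)\in\Q.
\]
Moreover,
\begin{enumerate}
\item if $\eta(w)=0$, then $P(t^{(i)})=0$ for all $i$;
\item if $P(t)=0$, then $\eta(R(t))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal of $\rho(w)$ is $(2^r,1,\dots,1,2^r)$. Hence $V_w$ is two-dimensional, contains $e$, and contains a unique vector $v_w=e'+p$ with $p\in U$. This gives the first assertions. Everything is defined over $\Q$, so we may compute $p$ and $\eta(w)$ over $\mathbb R$.

Put $h_i=(1,t^{(i)})$ and $H_i=\frac12\rho(R(t^{(i)}))$, and extend both sequences periodically to $i\in\Z$. Then
\[
H_ie=e,\qquad H_ip=\tfrac12S_{h_i}p+p(h_i)e,\qquad H_ie'=e'+f .
\]
Define
\[
p_i=\sum_{l\ge0}2^{-l}\,S_{h_i+h_{i-1}+\dots+h_{i-l+1}}f ,
\]
where the term for $l=0$ is $f$. The series converges, because the coefficients of the translates grow polynomially in $l$. We have $p_{i+r}=p_i$ and $p_{i+1}=f+\frac12S_{h_{i+1}}p_i$. Therefore
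\[
H_{i+1}(e'+p_i)=e'+p_{i+1}+p_i(h_{i+1})\,e .
\]
Composing these identities for $i=0,\dots,r-1$ gives $v_w=e'+p_0$ and
\[
\eta(w)=\sum_{i=1}^{r}\ \sum_{l\ge0}2^{-l}f(h_i+h_{i-1}+\dots+h_{i-l}).
\]
All terms are nonnegative, and those with $l=0$ are the numbers $P(t^{(i)})^2$. This proves (i). If $r=1$, every term is a multiple of $f(h_1)$ by homogeneity. This proves (ii).
\end{proof}

\subsection*{The algebra $A_P$}
For a $\Lambda$-module $X$, let $FX=V\otimes X$, where an arrow $a$ acts as $\rho(a)\otimes a$. The relations of $\Lambda$ are monomial, so $F$ is an exact endofunctor of the category of $\Lambda$-modules. Changing bases along a string or band gives natural isomorphisms
\begin{equation}\label{eq:F}
FM(w,W)\cong M(w,V\otimes W),
\end{equation}
where $T$ acts on $V\otimes W$ as $\rho(w)\otimes T$ when $w$ is a band. In particular, the same strings and bands occur in $X$ and in $FX$.

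Let $\Gamma=\Lambda\oplus I$ be the trivial extension of $\Lambda$ by the bimodule $I=F\Lambda$. Thus $\Gamma$ is generated by $\Lambda$ and by elements $x_v$, which are linear in $v\in V$ and commute with the vertex idempotents, subject to
\[
a\,x_v=x_{\rho(a)v}\,a,\qquad x_vx_{v'}=0\qquad(a\text{ an arrow}).
\]
A $\Gamma$-module is a $\Lambda$-module $X$ with a homomorphism $\pi\colon FX\to X$ such that $\pi\circ F\pi=0$.

Since $N$ commutes with every $\rho(a)$, there is an automorphism $\nu$ of $\Gamma$ that fixes $\Lambda$ and sends $x_v$ to $x_{v+Nv}$. For a $\Gamma$-module $M$, let $M^\nu$ be the module on which $g\in\Gamma$ acts as $\nu(g)$. Finally, define
\[
A_P=\Gamma\oplus\Gamma y_1\oplus\Gamma y_2\oplus\Gamma y_3,\qquad y_l\,g=\nu(g)\,y_l\quad(g\in\Gamma),\qquad y_ly_{l'}=0 .
\]
The quiver of $A_P$ is that of $\Lambda$ with $\dim V+3$ loops added at each vertex. Its relations are quadratic with integer coefficients, and $\dim A_P=36m(1+\dim V)$. For fixed $m$ and $d$, the structure constants of $A_P$ are polynomials in the coefficients of $P$.

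\subsection*{Three observations on bricks}
For an ideal $J$ of an algebra and a module $M$, write $\overline M=M/JM$ and $M^\circ=\{z\in M\mid Jz=0\}$.

\begin{lemma}\label{lem:square}
If $M$ is a brick and $JM\ne0$, then $\Hom(\overline M,M^\circ)=0$.
\end{lemma}

\begin{proof}
A nonzero map $\overline M\to M^\circ$ gives a nonzero endomorphism of $M$ that kills $JM$.
\end{proof}

The next lemma uses the minimal-image argument of \cite[Lemma~2.3]{MP1}.

\begin{lemma}\label{lem:invariant}
Suppose that $E^\nu\cong E$ for every brick $E$ over $\Gamma$. Then every brick over $A_P$ is annihilated by $y_1,y_2,y_3$, and so is a brick over $\Gamma$.
\end{lemma}

\begin{proof}
Let $J=(y_1,y_2,y_3)$, and let $M$ be a brick with $JM\ne0$. Since $J^2=0$, some $y_l$ induces a nonzero $\Gamma$-homomorphism $\overline M\to(M^\circ)^\nu$. Among all such nonzero homomorphisms, choose one whose image $E$ has the least dimension.

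A nonzero, noninvertible endomorphism of $E$ would give a homomorphism with a smaller image, so $E$ is a brick. It is a quotient of $\overline M$, and $E^{\nu^{-1}}\cong E$ is a submodule of $M^\circ$. This contradicts Lemma~\ref{lem:square}.
\end{proof}

The last observation is standard.

\begin{lemma}\label{lem:exclusive}
A strictly wild algebra is not brick-tame.
\end{lemma}

\begin{proof}
The one-dimensional $\kk\langle x,y\rangle$-modules give an algebraic family of pairwise nonisomorphic bricks $M_q$ of the same dimension, where $q\in\kk^2$. For a bimodule $Z_i$ as in the definition of brick-tameness, the set of pairs $(q,\mu)$ with $M_q\cong Z_i\otimes\kk_\mu$ is constructible. It projects injectively to $\kk^\times$, so it has dimension at most one. The images in $\kk^2$ of finitely many such sets cannot have a finite complement.
\end{proof}

\section{Proof of the main results and consequences}

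We first show that a brick over $\Gamma$ which is not a $\Lambda$-module involves only one band.

\begin{proposition}\label{prop:oneband}
Let $M$ be a brick over $\Gamma$ with $IM\ne0$. Then the restriction of $M$ to $\Lambda$ has the form $M(w,W)$, for a band $w$ with $\kappa(w,w)=0$.
\end{proposition}

\begin{proof}
We form $\overline M$ and $M^\circ$ with respect to the ideal $I$. All homomorphisms in this proof are over $\Lambda$. Since $I^2=0$, the structure map $\pi$ induces a nonzero map $F\overline M\to M^\circ$, with image $IM$.

On the other hand, $\Hom(\overline M,M^\circ)=0$ by Lemma~\ref{lem:square}. By Proposition~\ref{prop:hom}, it follows that $\kappa(w',w'')=0$ whenever $w'$ occurs in $\overline M$ and $w''$ occurs in $M^\circ$. The same strings and bands occur in $F\overline M$ as in $\overline M$. So the nonzero map above must come from the term $\epsilon$, and some band $w$ occurs in both $\overline M$ and $M^\circ$. For this band,
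\[
\kappa(w',w)=0\quad\text{for all $w'$ occurring in $\overline M$},\qquad
\kappa(w,w'')=0\quad\text{for all $w''$ occurring in $M^\circ$}.
\]
In particular, $\kappa(w,w)=0$.

Put $B_\mu=M(w,\kk_\mu)$. By Proposition~\ref{prop:hom} and \eqref{eq:F}, we can choose $\mu$ outside a finite set so that the four spaces
\[
\Hom(\overline M,B_\mu),\qquad\Hom(F\overline M,B_\mu),\qquad\Hom(B_\mu,M^\circ),\qquad\Hom(FB_\mu,M^\circ)
\]
vanish. As $M$ is an extension of $\overline M$ by a quotient of $F\overline M$, we get $\Hom(M,B_\mu)=0$. Now let $g\colon B_\mu\to M$. The map $\pi\circ Fg$ takes values in $M^\circ$, so it is zero. Hence $\im g\subseteq M^\circ$, and therefore $g=0$.

We conclude that $\kappa(w',w)=0=\kappa(w,w')$ for every $w'$ occurring in $M$. Write $M=M(w,W)\oplus X$ over $\Lambda$, where $w$ does not occur in $X$. By Proposition~\ref{prop:hom}, there are no nonzero maps $FM(w,W)\to X$ or $FX\to M(w,W)$. So this is a decomposition of $\Gamma$-modules. We have $W\neq0$, since otherwise $\pi=0$ would follow as below from $\Hom(M,B_{\mu'})=0$ for all $\mu'$: namely, $w$ occurs in the quotient $\overline M$, which maps onto some $B_{\mu'}$, whereas $\Hom(X,B_{\mu'})=0$. As $M$ is indecomposable, $X=0$.
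\end{proof}

Let $w$ be a band with $\kappa(w,w)=0$. Let $\calC_w$ be the category of pairs $(W,\psi)$, where $W$ is a $\kk[T^{\pm1}]$-module and $\psi=(\psi_v)_{v\in V}$ is a family of $\kk$-linear endomorphisms of $W$, linear in $v$, such that
\begin{equation}\label{eq:Cw}
T\psi_v=\psi_{\rho(w)v}T,\qquad\psi_v\psi_{v'}=0 .
\end{equation}
Morphisms are linear maps that commute with $T$ and all $\psi_v$.

By \eqref{eq:F} and the full faithfulness of $M(w,-)$, the category $\calC_w$ is equivalent to the category of $\Gamma$-modules whose restriction to $\Lambda$ has the form $M(w,W)$. Under this equivalence, $\psi_v$ is the action of $x_v$ at the initial position of $w$. Hence twisting by $\nu$ replaces $\psi_v$ by $\psi_{v+Nv}$.

\begin{proposition}\label{prop:jordan}
Suppose that $P$ has no zero in $\N^m$. Let $(W,\psi)$ be a brick in $\calC_w$ with $\psi\ne0$.
\begin{enumerate}
\item The band $w$ consists of $r\ge1$ rounds, and $W=W_1\oplus W_2$ is the sum of two generalized eigenspaces of $T$, with eigenvalues $\mu$ and $2^r\mu$ for some $\mu\in\kk^\times$.
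\item The brick is determined up to isomorphism by $\mu$, $\dim W_1$ and $\dim W_2$. For fixed dimensions, these bricks form a single family over $\kk[\mu^{\pm1}]$.
\item The brick is isomorphic to its twist by $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\overline W=W/\sum_v\im\psi_v$ and $W^\circ=\bigcap_v\ker\psi_v$. As in Lemma~\ref{lem:square}, there is no nonzero $T$-linear map $\overline W\to W^\circ$. So $T$ has no common eigenvalue on these two spaces.

Suppose that $v$ lies in the generalized $\lambda$-eigenspace of $\rho(w)$. By \eqref{eq:Cw}, the map $\psi_v$ sends the generalized $\mu$-eigenspace of $T$ to the generalized $\lambda\mu$-eigenspace. If it is nonzero there, then $\mu$ is an eigenvalue on $\overline W$ and $\lambda\mu$ is an eigenvalue on $W^\circ$. Hence $\lambda\ne1$.

It follows that $w$ is not one of the $\zeta_j$. By Lemma~\ref{lem:monodromy}, we have $\lambda=2^r$, and only $V_w$ acts nontrivially. No generalized eigenspace of $T$ is both the source and the target of a nonzero $\psi_v$. So the eigenvalues linked by $\psi$ form disjoint pairs $\{\mu,2^r\mu\}$, and (i) follows from indecomposability.

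(ii) Write $T=\mu\exp(s_1)$ on $W_1$ and $T=2^r\mu\exp(s_2)$ on $W_2$, with $s_1$ and $s_2$ nilpotent. Put $s=s_1\oplus s_2$. Let $\varphi=\psi_{v_w}$ and $\varphi'=\psi_e$, which are maps from $W_1$ to $W_2$.

On $V_w$ we have $\rho(w)=2^r\exp(\eta N)$, where $\eta=\eta(w)\ne0$ by Lemma~\ref{lem:monodromy}. The first relation in \eqref{eq:Cw} says that $\exp(s_2)\psi_v\exp(-s_1)=\psi_{\exp(\eta N)v}$ for $v\in V_w$. Taking logarithms of unipotent operators, we find that it is equivalent to
\begin{equation}\label{eq:weyl}
s_2\varphi-\varphi s_1=\eta\,\varphi',\qquad s_2\varphi'-\varphi's_1=0 .
\end{equation}
These equations do not involve $\mu$.

Let $\mathcal E$ be the endomorphism algebra of the Kronecker module $(\varphi,\varphi'\colon W_1\to W_2)$. By \eqref{eq:weyl}, the nilpotent operator $[s,-]$ maps $\mathcal E$ to itself. Its kernel on $\mathcal E$ is the endomorphism algebra of $(W,\psi)$, which is $\kk\cdot1$. If $\mathcal E\ne\kk$, this forces $1=[s,g]$ for some $g\in\mathcal E$. Taking traces on $W$ gives a contradiction. Hence the Kronecker module is a brick.

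This Kronecker module determines $s$. Indeed, two solutions of \eqref{eq:weyl} differ by an element of $\mathcal E=\kk$, and two nilpotent solutions have the same trace. A Kronecker brick is determined by its dimension vector, unless that vector is $(1,1)$. In the latter case $s=0$, so \eqref{eq:weyl} gives $\varphi'=0$, and the brick is again unique. This proves (ii).

(iii) The twist replaces $(\varphi,\varphi')$ by $(\varphi+\varphi',\varphi')$. By \eqref{eq:weyl}, conjugation by $\exp(s/\eta)$ has the same effect, and $\exp(s/\eta)$ commutes with $T$.
\end{proof}

\begin{remark}
There are infinitely many dimension vectors in Proposition~\ref{prop:jordan}. Let $W_1$ and $W_2$ consist of the polynomials in $z$ of degree less than $n$ and at most $n$, respectively. Take for $\varphi$ multiplication by $z$, for $\varphi'$ the inclusion, and for $s$ the operator $\eta\,\frac{d}{dz}$. Then \eqref{eq:weyl} holds, and the result is a brick. So for fixed $\mu$, the objects of $\calC_w$ with eigenvalues in $\{\mu,2^r\mu\}$ form a length category with two simple objects, in which the analogue of the Second brick-Brauer--Thrall conjecture fails.
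\end{remark}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem A]
(i) Suppose that $P(t)=0$, and let $w=R(t)$. By Lemmas~\ref{lem:round} and~\ref{lem:monodromy}, we have $\kappa(w,w)=0$, and $\rho(w)$ acts on $V_w$ as the scalar $2$.

For $\xi\in\kk$, define an object of $\calC_w$ on $W=\kk_1\oplus\kk_2$ as follows. The maps $\psi_{v_w}$ and $\psi_e$ from $\kk_1$ to $\kk_2$ are $\xi$ and $1$, respectively, and $\psi$ vanishes on the generalized $1$-eigenspace of $\rho(w)$. Let $E_\xi$ be the corresponding $\Gamma$-module. The $E_\xi$ are pairwise Hom-orthogonal bricks on the same vector space, and $(E_\xi)^\nu=E_{\xi+1}$.

Let $(a_1,a_2,a_3\colon Z'\to Z'')$ be a representation of the $3$-Kronecker quiver. On the $\Gamma$-module
\[
(E_1\otimes Z')\oplus(E_0\otimes Z''),
\]
let $y_l$ act as $\mathrm{id}\otimes a_l$ from the first summand to the second, and as zero on the second. Since $E_1=(E_0)^\nu$, this defines an $A_P$-module. Since $E_0$ and $E_1$ are Hom-orthogonal bricks, the resulting functor is fully faithful. Restricting it to the representations with $Z'=Z''$ and $(a_1,a_2,a_3)=(1,x,y)$ shows that $A_P$ is strictly wild.

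\medskip

(ii) Suppose that $P$ has no zero in $\N^m$. By Proposition~\ref{prop:oneband}, a brick over $\Gamma$ is either a brick over $\Lambda$ or one of the bricks in Proposition~\ref{prop:jordan}. In both cases it is isomorphic to its twist by $\nu$. By Lemma~\ref{lem:invariant}, the algebras $A_P$ and $\Gamma$ have the same bricks.

Only finitely many strings and bands occur in modules of a given dimension. A brick over $\Lambda$ is a string module or a module $M(w,\kk_\mu)$. For each band, the remaining bricks of the given dimension lie in finitely many families over $\kk[\mu^{\pm1}]$, by Proposition~\ref{prop:jordan}(ii). Hence $A_P$ is brick-tame.

\medskip

(iii) Fix $\theta$. Let $\calT$ be the torsion class of $\Lambda$-modules all of whose nonzero quotients have positive weight. Since $\rho$ is triangular, $FX$ is filtered by modules obtained from $X$ by multiplying the arrows by nonzero scalars. These modules have the same submodules as $X$. So $F$ preserves both $\calT$ and $\theta$-semistability.

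Let $M$ be a $\theta$-stable $A_P$-module, and let $L$ be the largest $\Lambda$-submodule of $M$ that lies in $\calT$. It is preserved by the $x_v$, because $FL\in\calT$. It is preserved by the $y_l$, because they are $\Lambda$-linear. So $L$ is an $A_P$-submodule, of positive weight unless it is zero. Hence $L=0$, and $M$ is $\theta$-semistable over $\Lambda$.

Let $\mathfrak a$ be the kernel of $A_P\to\Lambda$. Then $\mathfrak aM$ is the image of a $\Lambda$-homomorphism $FM\oplus M^3\to M$ between semistable modules, so $\theta(\mathfrak aM)=0$. It is a proper $A_P$-submodule, because $\mathfrak a$ is nilpotent. Thus $\mathfrak aM=0$, and $A_P$ and $\Lambda$ have the same $\theta$-stable modules.

For any algebra, consider the closure of the set of weights that admit a stable module. By \cite{As}, the connected components of its complement are exactly the interiors of the maximal cones of the $\tau$-tilting fan. Therefore $A_P$ and $\Lambda$ have the same fan. The gentle algebra $\Lambda$ is tame, so this fan is dense by \cite{PY}.
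\end{proof}

\begin{proof}[Proof of Corollary B]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is an integer polynomial $P(c,t_1,\dots,t_m)$ such that $c\in S$ if and only if $P(c,-)$ has a zero in $\N^m$. Take $A_c=A_{P(c,-)}$, using the same $d$ for all $c$. These algebras have the same quiver and dimension, and Theorem~A gives the second assertion. The first follows from Lemma~\ref{lem:exclusive}, by choosing a set $S$ that is not recursive.
\end{proof}

\begin{proof}[Proof of Corollary C]
Take $m=d=1$ and $P=2t_1-c$. Then $\dim V=8$ and $\dim A_P=324$. The construction makes sense for every $c\in\kk$, and it defines a morphism from the affine line to the variety of algebras. For $c\in\N$, the algebra is strictly wild when $c$ is even and brick-tame when $c$ is odd. By Lemma~\ref{lem:exclusive}, the preimage of each of the two sets is infinite and has infinite complement. Such a subset of the line is not constructible.
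\end{proof}

\section{Example}

In this section we prove Theorem~D. The argument works in every characteristic. We begin with the barbell algebra $\Delta$ (see \cite{Mo}), which has a loop $a$ at vertex $1$, a loop $b$ at vertex $2$, an arrow $c\colon1\to2$, and relations $a^2=b^2=0$.

\begin{lemma}\label{lem:barbell}
The algebra $\Delta$ has infinitely many bricks, and all but finitely many are faithful. The dimension vector $(u,v)$ of a brick satisfies $|u-v|\le1$.
\end{lemma}

\begin{proof}
In dimension vector $(2,2)$, take $c=1$, $a=E_{12}$ and $b=\lambda E_{21}$ with $\lambda\ne0$. These modules are bricks, and the trace of $c^{-1}bca$ distinguishes them.

Consider the modules of dimension vector $(u,v)$ on which $a$ and $b$ have ranks $r$ and $s$. They form an irreducible variety of dimension $2r(u-r)+2s(v-s)+uv$. The orbit of a brick has dimension $u^2+v^2-1$. So if this variety contains a brick, then
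\[
n:=(u-v)^2+(u-2r)^2+(v-2s)^2\le2,
\]
which gives $|u-v|\le1$.

Every nonzero ideal of $\Delta$ contains $bca$. The condition $bca=0$ defines an irreducible subvariety of codimension $rs$, so an unfaithful brick satisfies $n+2rs\le2$. The left side is even, and it is positive for $(u,v)\ne(0,0)$. Hence equality holds, and the orbit of the brick is dense in that subvariety. Only finitely many $(u,v,r,s)$ satisfy the inequality, so there are finitely many unfaithful bricks.
\end{proof}

Now let $A$ have three loops $a,b,c$ at vertex $1$, a loop $b'$ at vertex $2$, and an arrow $p\colon1\to2$. Its relations are
\[
a^2=b^2=c^2=ab=ba=ac=cb=0,\qquad b'^2=0,\qquad pa=0,\qquad pb=b'p .
\]
A $\Delta$-module $Y=(Y_1,Y_2)$ gives an $A$-module $Y^\sharp=(Y_1\oplus Y_2,\,Y_2)$. Here $a,b,c$ act as they do on $Y$, the loop $b'$ acts as $b$, and $p$ is the projection. The example in \cite[Section~4]{MP1} arises from the Kronecker algebra by the dual construction.

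The algebra $A$ is spanned by
\[
e_1,\ a,\ b,\ c,\ ca,\ bc,\ bca;\qquad p,\ pb,\ pc,\ pca,\ pbc,\ pbca;\qquad e_2,\ b' .
\]
If $Y$ is faithful, these $15$ elements act linearly independently on $Y^\sharp$. So they form a basis, and $Y^\sharp$ is faithful.

\begin{lemma}\label{lem:sharp}
Every nonsimple brick over $A$ is isomorphic to $Y^\sharp$ for a brick $Y$ over $\Delta$. Conversely, $Y\mapsto Y^\sharp$ is fully faithful on the modules with $Y_2=bY_2+cY_1$.
\end{lemma}

\begin{proof}
For the second assertion, note that in $Y^\sharp$ we have $Y_1=\ker p$ and $Y_2=\im b+\im c$. Every homomorphism preserves these two subspaces.

Let $M=(M_1,M_2)$ be a nonsimple brick over $A$. Both $M_1$ and $M_2$ are nonzero, since a brick over a local algebra is simple. So $M$ has the simple module $S_1$ as a quotient and $S_2$ as a submodule. Consequently it has no submodule $S_1$ and no quotient $S_2$. As $p(M_1)$ is stable under $b'$, the map $p$ is surjective.

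Put $K=bM_1+cM_1$. It is killed by $a$ and $c$, and $K\cap\ker p$ is stable under $b$. If $K\cap\ker p$ were nonzero, it would contain a submodule $S_1$. So $p$ is injective on $K$.

Let $E=S_2^\sharp$, the module $\kk\xrightarrow{1}\kk$ on which all loops vanish. If $K=0$, then $aM_1$ is killed by all arrows, so it is zero. Then all loops vanish on $M$, and $M\cong E$.

Suppose that $K\ne0$. A nonzero vector of $K$ killed by $b$ generates a submodule isomorphic to $E$. If $p(K)\ne M_2$, then all loops vanish on the quotient of $M$ by $(K+aM_1,\,p(K))$, and this quotient maps onto $E$. Since $M\not\cong E$ is a brick, this is impossible.

Hence $p$ maps $K$ isomorphically onto $M_2$, and $M_1=\ker p\oplus K$. The subspace $\ker p$ is stable under $a$. It is killed by $b$, because $b(\ker p)\subseteq K\cap\ker p$. Thus $Y=(\ker p,K)$ is a $\Delta$-module with $M\cong Y^\sharp$. It is a brick, since $\End_\Delta(Y)$ embeds in $\End_A(M)$.
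\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemmas~\ref{lem:barbell} and~\ref{lem:sharp}, the algebra $A$ has infinitely many bricks, and all but finitely many are faithful. In particular, it is minimal brick-infinite.

The nonsimple bricks have dimension vectors $(u+v,v)$ with $|u-v|\le1$. So the lines of weights that vanish on some brick accumulate only at one line, and their union is nowhere dense. By the description of the fan in \cite{As} recalled above, $A$ is $g$-tame.

By \cite{DIJ}, each indecomposable $\tau$-rigid module has a canonical brick quotient, and nonisomorphic modules have nonisomorphic quotients. Hence all but finitely many indecomposable $\tau$-rigid modules $X$ are faithful. A faithful $\tau$-rigid module has projective dimension at most one \cite[Lemma~VIII.5.1]{ASS}, and it has no self-extensions. If its $g$-vector is $(g_1,g_2)$, the basis of $A$ above therefore gives
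\[
\dim\End_A(X)=7g_1^2+6g_1g_2+2g_2^2 .
\]
This quadratic form is positive definite, and $\dim X$ is a linear function of $(g_1,g_2)$. So there is a constant $\varepsilon>0$ such that $\dim\End_A(X)\ge\varepsilon(\dim X)^2$ for every indecomposable $\tau$-rigid module $X$. Thus $A$ does not have the $\tau$-convergence property.
\end{proof}

\end{document}
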